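\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx,microtype}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\renewcommand{\P}{{\bf P}}
\newcommand{\E}{{\bf E}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\keywords{integrated random walk; loop measure;
persistence probability; random polymer}
\subjclass[2010]{05A15; 60G50; 82B41}

\begin{document}

\title[Sina\u{\i} excursions as loops]
{Sina\u{\i} excursions as loops:
A short proof of the precise asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donderwinkel and Kolesnik determined the precise asymptotic
probability that the area process of a simple random walk stays
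non-negative, given that the walk and its area both end at zero.
We give a short, self-contained proof of their theorem,
including the explicit constant.
We view the walk and its area as a path in a half-plane,
in which a loop can touch the boundary only by passing through the origin.
Cramer's rule then yields the generating function,
and dominated convergence yields the asymptotics.
No renewal decomposition, cycle lemma or Tauberian theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{S_intro}

\subsection{Persistence of the area process}

Let $X_1,X_2,\ldots$ be independent and uniform on $\{-1,1\}$.
The {\it simple random walk} and its {\it area process} are
\[
S_k=X_1+\cdots+X_k,
\qquad
A_k=S_1+\cdots+S_k,
\]
with $S_0=A_0=0$.
Sina\u{\i} \cite{Sin92} showed that the area stays non-negative
for $n$ steps with probability of order $n^{-1/4}$,
and Vysotsky \cite{Vys14} obtained sharp asymptotics.
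The survey \cite{AS15} describes many such {\it persistence} problems.

In the polymer models of Caravenna and Deuschel \cite{CD08},
the area process represents a chain lying above a hard wall.
Clamping the chain at both ends leads to the problem considered here.

\subsection{Sina\u{\i} excursions}

A walk of length $m$ is a {\it bridge} if $S_m=0$.
It is a {\it Sina\u{\i} excursion} if, in addition,
$A_1,\ldots,A_m\ge0$ and $A_m=0$.
This forces $m$ to be a multiple of $4$. Put
\[
\varphi_n=\P(A_1,\ldots,A_{4n}\ge0,\: S_{4n}=A_{4n}=0),
\qquad
q_n=\P(S_{4n}=A_{4n}=0),
\]
so that $\varphi_0=1$ and
\[
p_n=\varphi_n/q_n=\P(A_1,\ldots,A_{4n}\ge0\mid S_{4n}=A_{4n}=0).
\]
The conjecture in \cite{CD08} that $p_n$ has order $n^{-1/2}$
was settled by Aurzada, Dereich and Lifshits \cite{ADL14}.
Our purpose is to give a simple proof of the following sharp form.

\begin{theorem}[Donderwinkel and Kolesnik \cite{DK}]
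\label{T_main}
As $n\to\infty$,
\[
n^{1/2}p_n\to\frac12\sqrt{\frac{\pi}{6}}\,e^\lambda,
\qquad
\lambda=\sum_{k=1}^\infty\frac{\Xi_k}{k2^{4k}},
\]
where, with $\phi$ denoting Euler's totient function,
\begin{equation}\label{E_Xi}
\Xi_k
=\frac{1}{4k}\sum_{d|2k}\binom{4k/d-1}{2k/d}\phi(d)
=\frac{1}{8k}\sum_{d|2k}\binom{4k/d}{2k/d}\phi(d).
\end{equation}
\end{theorem}

\subsection{Earlier proofs}

We know of two proofs that $n^{1/2}p_n$ converges,
both by Donderwinkel and Kolesnik.
The one in \cite{DKt} uses limit theory for integrated bridges,
and expresses the constant through a hitting probability.
The one in \cite{DK} is shorter and is the closest to ours.
It splits excursions into irreducible parts,
and matches marked excursions with certain subsets
by cyclic shifts and Raney's lemma \cite{Ran60}.
The subsets are converted into multisets,
which are counted by von Sterneck's formulas.
The asymptotics then come from the Tauberian theorem of
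Hawkes and Jenkins \cite{HJ78} and the local limit theorem in \cite{ADL14}.
Cyclic shifts are used similarly for score sequences
\cite{CDFS23,BDKs} and graphical sequences \cite{BDKg}.

We keep from \cite{DK} the plan of proving the exponential
formula \eqref{E_SA} below, and the idea of translating a bridge
vertically so that its area vanishes.
There are two main simplifications.
First, we count loops in a half-plane, with arbitrary starting points,
so that no path is decomposed and no cyclic shift has to be selected.
Second, we notice that the trivial bound $\varphi_n\le q_n$
can replace the Tauberian theorem.
The two remaining inputs, a subset count and the asymptotics of $q_n$,
are quoted from the literature in \cite{DK}.
We prove both directly, so that nothing beyond
linear algebra, Stirling's formula and dominated convergence is assumed.

\subsection{A Sparre Andersen formula}

Like the classical formula of Sparre Andersen \cite{SA54},
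the next identity trades a condition on the whole path
for a condition on its endpoint.

\begin{theorem}\label{T_SA}
As formal power series,
\[
\sum_{m=0}^\infty \P(A_1,\ldots,A_m\ge0,\: S_m=A_m=0)\,x^m
=\exp\left(\sum_{m=1}^\infty \beta_m\frac{x^m}{m}\right),
\]
where $\beta_m=\P(S_m=0\text{ and $m$ divides $A_m$})$.
\end{theorem}

We also need two facts about the unconstrained walk.
Write $\xi_n=\Xi_n/2^{4n}$.

\begin{lemma}\label{L_count}
For $n\ge1$ we have $\beta_{4n}=4\xi_n$.
If $4\nmid m$ then $\beta_m=0$.
\end{lemma}

\begin{lemma}[\cite{ADL14}]\label{L_local}
As $n\to\infty$, $n^2q_n\to\sqrt3/(4\pi)$.
\end{lemma}

Theorem \ref{T_SA} and Lemma \ref{L_count} give
the formula of \cite[Theorem 1.2]{DK}:
\begin{equation}\label{E_SA}
\sum_{n=0}^\infty\varphi_nx^n
=\exp\left(\sum_{k=1}^\infty\xi_k\frac{x^k}{k}\right).
\end{equation}

\subsection{Transferring asymptotics}\label{S_transfer}

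The main theorem follows at once from these statements.

\begin{proof}[Proof of Theorem \ref{T_main}]
The terms $d\ge2$ in \eqref{E_Xi} contribute $O(4^k)$.
So, by Stirling's formula,
\[
n^{3/2}\xi_n\to\kappa=\frac{1}{8\sqrt{2\pi}}.
\]
In particular $\sum_k\xi_k<\infty$.
All coefficients in \eqref{E_SA} are non-negative,
so we may set $x=1$ to get $\sum_j\varphi_j=e^\lambda<\infty$.

Differentiating \eqref{E_SA} gives
$n\varphi_n=\sum_{j=0}^{n-1}\varphi_j\xi_{n-j}$. Hence
\[
n^{5/2}\varphi_n
=\sum_{0\le j\le n/2}\varphi_j\,n^{3/2}\xi_{n-j}
+n^{3/2}\sum_{n/2<j<n}\varphi_j\xi_{n-j}.
\]
In the first sum, $n^{3/2}\xi_{n-j}$ is uniformly bounded
and tends to $\kappa$ for each fixed $j$.
By dominated convergence, this sum tends to $\kappa e^\lambda$.
In the second sum, $\varphi_j\le q_j=O(n^{-2})$ by Lemma \ref{L_local}.
Since $\sum_k\xi_k<\infty$, the second term is $O(n^{-1/2})$.
Therefore
\[
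n^{1/2}p_n=\frac{n^{5/2}\varphi_n}{n^2q_n}
\to\frac{4\pi}{\sqrt3}\,\kappa e^\lambda
=\frac12\sqrt{\frac{\pi}{6}}\,e^\lambda.
\qedhere
\]
\end{proof}

\subsection{Outline}

Lemma \ref{L_count}, Theorem \ref{T_SA} and Lemma \ref{L_local}
are proved, independently of one another, in
Sections \ref{S_count}, \ref{S_loops} and \ref{S_local}.
Section \ref{S_meander} treats bridges whose final area is free.
It is not needed for Theorem \ref{T_main}.

\section{Bridges with divisible area}\label{S_count}

Lemma \ref{L_count} is a formula of von Sterneck's type.
Averaging over roots of unity is the classical route
to such formulas (cf.\ \cite{Ram44}).

\begin{proof}[Proof of Lemma \ref{L_count}]
A bridge has even length $m=2h$.
It is encoded by the set $D=\{j:X_{m+1-j}=-1\}$,
which can be any $h$-element subset of $\{1,\ldots,m\}$.
If $\sigma(D)$ is the sum of the elements of $D$, then
\[
A_m=\sum_{j=1}^m jX_{m+1-j}=h(2h+1)-2\sigma(D).
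\]
If $h$ is odd then so is $A_m$, and $\beta_m=0$.
If $h=2n$, then $4n$ divides $A_{4n}$ exactly when
$\sigma(D)\equiv n$ mod $2n$. Hence
\[
2^{4n}\beta_{4n}
=\frac{1}{2n}\sum_{\zeta^{2n}=1}\zeta^{-n}\sum_D\zeta^{\sigma(D)}.
\]
Suppose that $\zeta$ has order $d$.
The inner sum is the coefficient of $y^{2n}$ in
\[
\prod_{j=1}^{4n}(1-\zeta^jy)=(1-y^d)^{4n/d},
\]
which is $(-1)^{2n/d}\binom{4n/d}{2n/d}$.
Also $\zeta^{-n}=\pm1$, with the plus sign exactly when $d$ divides $n$,
that is, when $2n/d$ is even.
So the two signs cancel.
There are $\phi(d)$ roots of each order $d$ dividing $2n$, and thus
\[
2^{4n}\beta_{4n}
=\frac{1}{2n}\sum_{d|2n}\binom{4n/d}{2n/d}\phi(d)=4\Xi_n.
\qedhere
\]
\end{proof}

\section{Sparre Andersen via loops}\label{S_loops}

A {\it loop} of length $m$ in a directed graph is a path
$v_0\to v_1\to\cdots\to v_m$ with $v_m=v_0$.
Vertices may repeat, and the starting point is part of the data.
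The following identity is standard in the theory of loop measures
and transfer matrices;
see \cite[Chapter 9]{LL10} and \cite[Section 4.7]{Sta12}.

\begin{lemma}\label{L_det}
Let $o$ be a vertex of a directed graph with finite out-degrees.
Among the loops of length $m$, let $g_m$ be the number that start at $o$,
and $\ell_m$ the number that visit $o$.
Then, as formal power series,
\[
\sum_{m=0}^\infty g_mx^m
=\exp\left(\sum_{m=1}^\infty\ell_m\frac{x^m}{m}\right).
\]
\end{lemma}

\begin{proof}
The coefficients up to $x^N$ involve only the vertices that can be
reached from $o$ in at most $N$ steps, so we may assume that the graph is finite.
Let $T$ be its adjacency matrix, and let $T_o$ be $T$ with the row and
column of $o$ deleted.
Then $g_m=(T^m)_{oo}$ and $\ell_m=\tr T^m-\tr T_o^m$.
By Cramer's rule,
\[
\sum_{m=0}^\infty g_mx^m
=\big[(I-xT)^{-1}\big]_{oo}
=\frac{\det(I-xT_o)}{\det(I-xT)}.
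\]
Factoring over eigenvalues gives
$\det(I-xT)=\exp(-\sum_{m\ge1}\tr(T^m)\,x^m/m)$,
and likewise for $T_o$. The claim follows.
\end{proof}

We apply this to the half-plane $H=\{(s,a)\in\Z^2:a\ge0\}$,
with $o=(0,0)$ and with an edge
\begin{equation}\label{E_step}
(s,a)\to(s',a+s'),\qquad s'=s\pm1,
\end{equation}
whenever both ends lie in $H$.
We call $a$ the {\it height} of $(s,a)$.
Since \eqref{E_step} is the rule by which $(S_k,A_k)$ moves,
the loops in $H$ that start at $o$ are exactly the Sina\u{\i} excursions.

To recognize the loops that visit $o$, we use a form of
Sina\u{\i}'s observation \cite{Sin92} that the area turns around
only where the walk vanishes.

\begin{lemma}\label{L_touch}
A loop in $H$ of positive length visits $o$ if and only if
its minimum height is $0$.
\end{lemma}

\begin{proof}
One direction is clear. For the other, suppose that the loop visits $(s,0)$.
Reading the loop cyclically, the previous vertex has height $-s$,
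and the next vertex is $(s',s')$ with $s'=s\pm1$.
Both lie in $H$, so $s\le0\le s'$.
Hence $s=0$ or $s'=0$, and in either case the loop visits $o$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_SA}]
Fix $m\ge1$ and signs $X_1,\ldots,X_m$.
Start from any $(s,a)\in\Z^2$ and follow the rule \eqref{E_step},
using these signs as the increments of the first coordinate.
The resulting path is
\[
(s+S_k,\: a+ks+A_k),\qquad 0\le k\le m.
\]
By Lemma \ref{L_touch}, it is a loop in $H$ that visits $o$
if and only if it closes up and has minimum height $0$, that is,
\[
S_m=0,\qquad s=-A_m/m,\qquad a=-\min_{0\le k\le m}(ks+A_k).
\]
There is exactly one such $(s,a)\in\Z^2$ if $S_m=0$ and $m$ divides $A_m$,
and there is none otherwise.
Hence $\ell_m=2^m\beta_m$.
As $g_m$ counts the Sina\u{\i} excursions of length $m$,
the theorem is Lemma \ref{L_det} with $x/2$ in place of $x$.
\end{proof}

For example, when $m=4$, the loops that visit $o$ all trace the cycle
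\[
(0,0)\to(1,1)\to(0,1)\to(-1,0)\to(0,0).
\]
Its four starting points give the four bridges of length $4$
with area divisible by $4$. Their areas are $0$, $-4$, $0$ and $4$.

\section{The local limit}\label{S_local}

Lemma \ref{L_local} is a special case of the local limit theorem
in \cite{ADL14}. We prove it here only to keep the article self-contained.
We use Fourier inversion, as is done there,
but obtain all the required bounds from one trigonometric identity.

\begin{proof}[Proof of Lemma \ref{L_local}]
Let $m=4n$ and $c_j=(m+1)/2-j$ for $1\le j\le m$.
The $c_j$ are symmetric about $0$, with $\sum_jc_j^2=(m^3-m)/12$,
and $\sum_jc_jX_j=A_m-\frac{m+1}{2}S_m$. Put
\[
f(u,v)=\E\exp\Big(iuS_m+iv\sum_jc_jX_j\Big)=\prod_{j=1}^m\cos(u+c_jv).
\]
Both $S_m$ and $A_m$ are even. So, integrating first in $u$ and then in $v$,
\[
q_n=\frac{1}{\pi^2}\int_{-\pi/2}^{\pi/2}\int_{-\pi/2}^{\pi/2}f(u,v)\,du\,dv.
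\]

Since $\cos^2t\le e^{-\sin^2t}$, we have $|f|\le e^{-Q/2}$,
where $Q=\sum_j\sin^2(u+c_jv)$.
When $Q$ is expanded, the cross terms cancel by symmetry, leaving
\[
Q=m\big[(1-r)\sin^2u+r\cos^2u\big],
\]
where, by summing a geometric series,
\[
r=\frac1m\sum_j\sin^2(c_jv)=\frac12\left(1-\frac{\sin mv}{m\sin v}\right).
\]
Recall that $|\sin t|\ge2|t|/\pi$ for $|t|\le\pi/2$.
If $|v|\ge\pi/m$, then $m|\sin v|\ge2$, so $1/4\le r\le3/4$ and $Q\ge m/4$.
This region contributes $O(e^{-m/8})$ to $q_n$.
If $|v|<\pi/m$, then $r\le1/2$ and all $|c_jv|\le\pi/2$.
In this case, for an absolute constant $\delta>0$,
\[
Q\ge\max\left\{\tfrac{m}{2}\sin^2u,\: mr\right\}\ge\delta(mu^2+m^3v^2).
\]

In the latter region, substitute $u=y/m^{1/2}$ and $v=z/m^{3/2}$,
so that $|f|\le e^{-\delta(y^2+z^2)/2}$.
For fixed $(y,z)$, the numbers $u+c_jv$ are uniformly $O(m^{-1/2})$,
and the sum of their squares tends to $y^2+z^2/12$.
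As $\log\cos t=-t^2/2+O(t^4)$, dominated convergence gives
\[
16n^2q_n=m^2q_n
\to\frac{1}{\pi^2}\iint_{\R^2}e^{-y^2/2-z^2/24}\,dy\,dz
=\frac{4\sqrt3}{\pi}.
\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{T_main}.

\section{A related application}\label{S_meander}

Call a bridge a {\it meander} if its area process is non-negative.
In \cite{DK}, the following is deduced from Theorem \ref{T_main}
together with results of \cite{DKt} and \cite{BDGJS}.
It can also be read off from \eqref{E_SA}.
The factorization that we use is of Wiener--Hopf type,
and appears in greater generality in \cite[Section 2.2]{Vys14}.

\begin{corollary}[\cite{DK}]
As $n\to\infty$,
\[
n^{1/4}\P(A_1,\ldots,A_{2n}\ge0\mid S_{2n}=0)
\to\frac{e^{\lambda/2}\sqrt{\pi}}{\Gamma(1/4)}.
\]
\end{corollary}

\begin{proof}
A {\it zero} of a bridge is a time $t$ with $S_t=0$.
The area is monotone between consecutive zeros, so a bridge is a meander
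if and only if $A_t\ge0$ at every zero.
Call a meander {\it strict} if $A_t>0$ at every zero $t>0$.
Give each bridge of length $2n\ge0$ the weight $(x/4)^n$.
Let $B$, $M$, $M_+$ and $F$ be the total weights of bridges, meanders,
strict meanders and Sina\u{\i} excursions.
Thus $B=(1-x)^{-1/2}$ and $F=\sum_n\varphi_nx^{2n}$.

Cutting a meander at its last zero with $A_t=0$ shows that $M=FM_+$.
Next, cut any bridge at the first zero $t$ that minimizes $A_t$ among all zeros.
The second piece is an arbitrary meander.
The first is an arbitrary bridge with $A_i>A_t$ at all zeros $i<t$.
The involution $(S_k)\mapsto(-S_{t-k})$ matches such bridges with
strict meanders, since the new area at the zero $t-i$ is $A_i-A_t$.
Hence $B=M_+M$. It follows that $M^2=BF$, and so
\[
M=(1-x)^{-1/4}\sqrt F.
\]

By \eqref{E_SA}, the coefficients $w_j$ of $\sqrt F$ are non-negative
and sum to $e^{\lambda/2}$.
Since $w_0=1$, they are at most those of $F$, so $w_j=O(j^{-2})$.
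The coefficients of $(1-x)^{-1/4}$ satisfy $b_n\sim n^{-3/4}/\Gamma(1/4)$.
Now split
\[
n^{3/4}\P(A_1,\ldots,A_{2n}\ge0,\: S_{2n}=0)=n^{3/4}\sum_{j=0}^nw_jb_{n-j}
\]
at $j=n/2$, as in Section \ref{S_transfer}.
The first part tends to $e^{\lambda/2}/\Gamma(1/4)$,
and the second is $O(1/n)$.
To conclude, divide by $n^{1/2}\P(S_{2n}=0)$, which tends to $1/\sqrt{\pi}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADL14}
F.~Aurzada, S.~Dereich and M.~Lifshits,
\emph{Persistence probabilities for a bridge of an integrated simple random walk},
Probab. Math. Statist. \textbf{34} (2014), no.~1, 1--22.

\bibitem{AS15}
F.~Aurzada and T.~Simon,
\emph{Persistence probabilities and exponents},
L\'evy matters V, Lecture Notes in Math., vol. 2149, Springer, 2015, pp.~183--224.

\bibitem{BDGJS}
P.~Balister, S.~Donderwinkel, C.~Groenland, T.~Johnston and A.~Scott,
\emph{Counting graphic sequences via integrated random walks},
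Trans. Amer. Math. Soc. \textbf{378} (2025), no.~7, 4627--4669.

\bibitem{BDKg}
M.~Bassan, S.~Donderwinkel and B.~Kolesnik,
\emph{Graphical sequences and plane trees}, arXiv:2406.05110.

\bibitem{BDKs}
M.~Bassan, S.~Donderwinkel and B.~Kolesnik,
\emph{Tournament score sequences, Erd\H{o}s--Ginzburg--Ziv numbers,
and the L\'evy--Khintchine method}, arXiv:2407.01441.

\bibitem{CD08}
F.~Caravenna and J.-D.~Deuschel,
\emph{Pinning and wetting transition for $(1+1)$-dimensional fields
with Laplacian interaction},
Ann. Probab. \textbf{36} (2008), no.~6, 2388--2433.

\bibitem{CDFS23}
A.~Claesson, M.~Dukes, A.~F.~Frankl\'in and S.~\"O.~Stef\'ansson,
\emph{Counting tournament score sequences}, arXiv:2209.03925.

\bibitem{DK}
S.~Donderwinkel and B.~Kolesnik,
\emph{Sina\u{\i} excursions: An analogue of Sparre Andersen's formula
for the area process of a random walk}, arXiv:2403.12941.

\bibitem{DKt}
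S.~Donderwinkel and B.~Kolesnik,
\emph{Tournaments and random walks}, arXiv:2403.12940.

\bibitem{HJ78}
J.~Hawkes and J.~D.~Jenkins,
\emph{Infinitely divisible sequences},
Scand. Actuar. J. (1978), no.~2, 65--76.

\bibitem{LL10}
G.~F.~Lawler and V.~Limic,
\emph{Random walk: a modern introduction},
Cambridge University Press, 2010.

\bibitem{Ram44}
K.~G.~Ramanathan,
\emph{Some applications of Ramanujan's trigonometrical sum $C_m(n)$},
Proc. Indian Acad. Sci., Sect. A \textbf{20} (1944), 62--69.

\bibitem{Ran60}
G.~N.~Raney,
\emph{Functional composition patterns and power series reversion},
Trans. Amer. Math. Soc. \textbf{94} (1960), 441--451.

\bibitem{Sin92}
Ya.~G.~Sina\u{\i},
\emph{Distribution of some functionals of the integral of a random walk},
Teoret. Mat. Fiz. \textbf{90} (1992), no.~3, 323--353.

\bibitem{SA54}
E.~Sparre~Andersen,
\emph{On the fluctuations of sums of random variables. II},
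Math. Scand. \textbf{2} (1954), 195--223.

\bibitem{Sta12}
R.~P.~Stanley,
\emph{Enumerative combinatorics}, vol.~1, second ed.,
Cambridge University Press, 2012.

\bibitem{Vys14}
V.~Vysotsky,
\emph{Positivity of integrated random walks},
Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{50} (2014), no.~1, 195--213.

\end{thebibliography}

\end{document}
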